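\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmi}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Counting Partial Hadamard Matrices]{Counting Partial Hadamard Matrices up to the Extension Threshold}
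\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed asymptotic formula, with relative error $O(n^2/t^2)$, for the number of $n\times t$ partial Hadamard matrices when $4\mid t$ and $n\le(2-\ep)t/\log_2t$. The range ends where the predicted number of ways to append a row falls to one. In the same range, appending random rows one at a time yields an asymptotically uniform partial Hadamard matrix. The proof combines a sharp entropy bound for sign vectors with prescribed inner products and a representation of a random sign as a Gaussian variable with random complex variance.
\end{abstract}
\maketitle

\section{Introduction}

This paper counts sign matrices with orthogonal rows, when the number of columns exceeds the number of rows by only a logarithmic factor.

Let $\V_t=\{-1,1\}^t$. A \emph{partial Hadamard matrix} is a matrix whose rows are pairwise orthogonal elements of $\V_t$. We always assume that $4\mid t$. We write $\cH_n$ for the set of such matrices with $n$ rows, and $N_{n,t}=|\cH_n|$. De Launey and Levin \cite{DL} identified $2^{-nt}N_{n,t}$ with a return probability of a lattice walk. By Fourier inversion they showed that, for fixed $n$,
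\[
N_{n,t}\sim A_{n,t}:=2^{nt+(n-1)^2}(2\pi t)^{-n(n-1)/4}.
\]
Their estimates remain effective for $t\ge n^{12+\ep}$. In unpublished work described in \cite{Davis}, Canfield reached $t/n^4\to\infty$. The strongest result we know of in the literature is the following.

\begin{theorema}[Davis \cite{Davis}]
There are $C,c>0$ such that, for large $n$ and $t\ge Cn^3$,
\[
\frac{N_{n,t}}{A_{n,t}}=1-\frac1{2t}\binom n3+O\Bigl(\frac{n^2}t+\frac{n^{5/2}}{t^{3/2}}+\frac{n^6}{t^2}+e^{-cn^2}\Bigr).
\]
\end{theorema}

Existence is understood much better: Young \cite{Young} constructs examples with $t-O(t^{3/4})$ rows. Our main result carries the count down to $t\ge(\frac12+\ep)n\log_2n$.

\begin{maintheorem}\label{T1}
Let $\ep>0$. If $t$ is a sufficiently large multiple of $4$ and $2\le n\le(2-\ep)t/\log_2t$, then
\[
N_{n,t}=A_{n,t}\exp\bigl(E_t(n)+O_\ep(n^2/t^2)\bigr),
\]
where
\[
E_t(n)=\frac{(t-n)^2-3t+n}4\log\Bigl(1-\frac nt\Bigr)+\frac{nt}4-\frac{3n^2}8-\frac{3n}4-\frac n{24t}.
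\]
\end{maintheorem}

Since $E_t(n)=-n(n-1)(2n-1)/(24t)+O(n^4/t^2)$, this agrees with Theorem A. The proof also describes the \emph{greedy process}, in which each new row is chosen uniformly from the sign vectors orthogonal to all earlier rows.

\begin{maintheorem}\label{T2}
In the range of Theorem \ref{T1}, the greedy process reaches $n$ rows with probability at least $1-e^{-ct}$, where $c=c(\ep)>0$. Its output is within total variation distance $O_\ep(n/t)$ of the uniform law on $\cH_n$.
\end{maintheorem}

For the two theorems together, the constant $2$ is best possible. Indeed, when $n\sim bt/\log_2t$, the binary logarithm of our formula is $(b-b^2/4+o(1))t^2/\log_2t$, which has a strict maximum at $b=2$. Suppose that the greedy process survives to some $b>2$ with probability $1-o(1)$. By Theorem \ref{T2}, almost every matrix at any $b'<2$ then extends to $b$, so the formula is too small at $b$. The formula is certainly false for $b>4$, where it tends to zero. We do not settle what happens to the formula alone for $2\le b\le4$.

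The constant $2$ enters through an upper bound of independent interest.

\begin{maintheorem}\label{T3}
Let $t/2\le s\le t$, and let $D$ be an $s\times s$ diagonal sign matrix. Let $\Gamma$ be a graph on $\{1,\dots,n\}$ with $|\Gamma|$ edges and maximum degree at most $2s/\log_2t$. If $x_1,\dots,x_n$ are independent and uniform on $\V_s$, then for any integers $v_{ij}$,
\[
\P\bigl(x_i^TDx_j=v_{ij}\text{ for all }ij\in\Gamma\bigr)\le t^{-|\Gamma|/2}e^{o(nt)},
\]
uniformly as $t\to\infty$.
\end{maintheorem}

We build matrices row by row, as in the branching bound of \cite{DL} and in \cite{FJZ}. We count the possible next rows by a Fourier integral, in the manner of Barvinok and Hartigan \cite{BH}. The proof of Theorem \ref{T3} is inspired by the anticoncentration theorem of Rao and Yehudayoff \cite{RY}. It uses Bourgain's passage to sums of independent copies \cite{Bou} and a discrete form of Eldan's stochastic localization \cite{Eldan}. The random variances are a variant of the intermediate field method (see \cite{Riv}), and Lemma \ref{L:tensor} uses the idea of fluctuation averaging \cite{EKY}.

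Section \ref{S:upper} proves Theorem \ref{T3}. Section \ref{S:dissect} uses it to discard most of the region of integration, and Section \ref{S:psi} estimates the rest. Section \ref{S:irreg} shows that the matrices for which these estimates are imprecise are exponentially rare. Section \ref{S:ratio} computes the effect of adding one row, and Section \ref{S:count} deduces Theorems \ref{T1} and \ref{T2}. Two analytic lemmas are proved in the appendix. Throughout, $L=\log t$, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor.

\section{An Upper Bound for the Transition Probabilities}\label{S:upper}

In this section we prove Theorem \ref{T3}. Entropy $H$ and mutual information $I$ are measured in nats. We fix a large integer $N$, on which implied constants may depend. A quantity is \emph{substantial} if it is at least $e^{-O(L^2)}$. We write $[s]=\{1,\dots,s\}$ and $\hat\mu(y)=\int e^{\rmi y\cdot z}\,d\mu(z)$.

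Call $\theta\in(2\pi/t)\Z$ \emph{generic} if $b\theta$ is at distance at least $L^2/\sqrt t$ from $2\pi\Z$ for all integers $1\le b\le L$. For a measure $\mu$ on $\Z^s$ of mass at most one, put
\[
\cT(\mu)=\{x\in\V_s:|\hat\mu(\theta x)|\ge1/t\text{ for some generic }\theta\}.
\]
Only a fraction $O(L^3/\sqrt t)$ of the $\theta$ fail to be generic. Hence inversion modulo $t$ gives, for every $v$,
\begin{equation}\label{anti}
\mu\{z:x\cdot z=v\}=O(L^3/\sqrt t)\qquad(x\notin\cT(\mu)).
\end{equation}

Let $B\subset[s]$. A set $\cZ\subset\Z^s$ is \emph{thin over $B$} if at most $2^s$ of its elements share any one restriction to $B$. A set $S\subset\V_s$ is \emph{controlled by $B$} if, for every law on $S$, the sum of $N$ independent samples lies with substantial probability in some set that is thin over $B$. Every set is controlled by $[s]$.

\begin{lemma}\label{L:struct}
For every law $\mu$ on $\V_s$ there are $B\subset[s]$ and a set $S$ of substantial $\mu$-measure with the following properties. The set $S$ is controlled by $B$. For every measure $\mu'\le e^{L^2}\mu(\,\cdot\mid S)$ of mass at most one, $\cT(\mu')$ is controlled by $B^c$.
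\end{lemma}

The second lemma says that a controlled vector can be localized cheaply. For $m\in[-1,1]$, let $\bar m_R$ be the average of $R$ independent signs of mean $m$. Let $h_R(m)$ be its entropy, with $h_0=0$. The function $h_R$ is even, continuous and concave \cite{SO}. For a law $\varpi$ on $[-1,1]$, let $\varpi_R$ be the law of $\bar m_R$ when $m\sim\varpi$, and set
\[
p(\varpi)=\int h_1\,d\varpi,\qquad F(\varpi)=\int h_N\,d\varpi .
\]
The information between one sign and $\bar m_R$ equals $h_1(m)-\E h_1(\bar m_R)=h_R(m)-h_{R-1}(m)$. It is at most $1/R$, by comparison with the $\chi^2$-divergence. Thus
\begin{equation}\label{drops}
0\le p(\varpi)-p(\varpi_R)\le\frac1R,\qquad\sum_{R=1}^N\bigl(p(\varpi)-p(\varpi_R)\bigr)=F(\varpi).
\end{equation}

Let $\mathcal C$ be the class of even concave $C^1$ functions on $[-1,1]$ with $|f'|\le1$. It is preserved by the Bernstein operator $f(m)\mapsto\E f(\bar m_R)$. Let $\mathcal A$ be a family of at most $t$ subsets of $[s]$, and let $y\in[-1,1]^s$. We say that $x$ \emph{fits $(y,\varpi)$ on $\mathcal A$ with error $e$} if
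\[
\sum_{a\in A}\bigl[f(y_a)+f'(y_a)(x_a-y_a)\bigr]\le|A|\int f\,d\varpi+e\qquad(f\in\mathcal C,\ A\in\mathcal A).
\]
Every $x$ fits $(0,\delta_0)$ with error $0$. By concavity, any convex combination $m$ of fitting vectors satisfies
\begin{equation}\label{fit}
\sum_{a\in A}f(m_a)\le|A|\int f\,d\varpi+e .
\end{equation}
If $e=o(t)$, uniform approximation gives \eqref{fit} for $h_1$ and $h_N$ too, with error $o(t)$.

\begin{lemma}\label{L:step}
Let $x$ be a random element of a set controlled by some $B\in\mathcal A$. Suppose that $x$ always fits a fixed $(y,\varpi)$ with error $e=o(t)$. Then there are random vectors $Y_R\in R^{-1}\Z^s\cap[-1,1]^s$, $1\le R\le N$, such that $x$ always fits $(Y_R,\varpi_R)$ with error $e+O(t^{7/8})$, and
\[
\sum_{R=1}^NI(x;Y_R)\le|B|F(\varpi)+t .
\]
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{T3}]
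Let $(x_1,\dots,x_n)$ be uniform on the set of solutions. Apply Lemma \ref{L:struct} to the law of $x_i$ given $x_1,\dots,x_{i-1}$, then to that law conditioned on the complement of the set obtained, and so on. The index of the set containing $x_i$ has mean $e^{O(L^2)}$, and so has conditional entropy $O(L^2)$. Let $\cF_i$ consist of $x_1,\dots,x_{i-1}$ and this index. It determines the conditional law $\mu_i$ of $x_i$ and a set $B_i$. Put $d_i=\E|B_i|/s$ and $M=\lfloor2s/\log_2t\rfloor$, and let $k_i$ be the number of neighbours $j<i$. We claim that
\begin{equation}\label{row}
H(x_i\mid\cF_i)\le\frac L2\Bigl[(M-k_i)d_i+\sum_{j<i,\ ij\in\Gamma}(1-d_j)\Bigr]+o(t).
\end{equation}
The brackets sum to $|\Gamma|+\sum_i(M-\deg i)d_i\le nM-|\Gamma|$, and $ML/2\le s\log2$. So the claim implies the theorem.

Fix $\gamma>0$, and take $N$ so large that $p(\varpi)\ge\gamma$ implies $F(\varpi)\ge\gamma^{-2}$. We draw an independent random \emph{schedule} of $M$ slots, starting from $\varpi=\delta_0$. A slot is \emph{active} if $p(\varpi)\ge\gamma$ and fewer than $L$ steps have been taken. In an active slot we take at most one \emph{step} $\varpi\to\varpi_R$, each $R\le N$ having probability $\log2/(MF(\varpi))$.

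The expected number of steps is $O(1)$. By \eqref{drops}, the decrease of $p$ in an active slot has mean $\log2/M$ and second moment at most $2\gamma^2/M$. If all slots are active, the final $p$ is therefore the value of a centred martingale of variance at most $2\gamma^2$. Hence the final $p$ has mean at most $3\gamma+o(1)$.

Given the schedule, we maintain a level $l$ and a random vector $Y$, starting from $l=i$ and $Y=0$, and we follow $H(x_i\mid\cF_l,Y)$. The vector $x_i$ will always fit $(Y,\varpi)$, with error $O(Lt^{7/8})$, on an $\cF_l$-measurable family. This family consists of $[s]$, the sets $B_j^c$ for neighbours $j\le l$, and $B_i$ if $l=i$. At a step we apply Lemma \ref{L:step} conditionally on $(\cF_l,Y)$ and replace $Y$ by $Y_R$. If $B$ is the controlling set, the expected loss of entropy in a slot is at most
\begin{equation}\label{slot}
M^{-1}(\E|B|+\gamma^2t)\log2 .
\end{equation}

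The first $M-k_i$ slots are run at level $i$, with $B=B_i$. Then we take the neighbours $j<i$ in decreasing order. For each we lower the level to $j$ and run one slot. Lowering the level raises the entropy by at least $I(x_i;x_j\mid\cF_j,Y)$.

To estimate this gain, let $\mu'$ be the law of $x_j$ given $(\cF_j,Y)$, restricted to the set where its density with respect to $\mu_j$ is at most $e^{L^2}$. The discarded mass has mean at most
\[
e_j=L^{-2}\bigl(I(x_j;Y\mid\cF_j)+1\bigr).
\]
Put $a_j=\P(Dx_i\notin\cT(\mu'))$. Consider the event that $Dx_i\notin\cT(\mu')$, that $x_j$ is not discarded, and that $x_i^TDx_j=v_{ij}$. It has probability at least $a_j-e_j$. By \eqref{anti}, it would have probability $O(L^3/\sqrt t)$ if $x_i$ and $x_j$ were conditionally independent. Therefore
\[
I(x_i;x_j\mid\cF_j,Y)\ge\tfrac12L(a_j-e_j)-O(\log L).
\]

If a step is taken in this slot, we first reveal whether $Dx_i\in\cT(\mu')$, at a cost of at most $\log2$. We use $B=B_j^c$ if so, and $B=[s]$ otherwise. Then $\E|B|\le(1-d_j+a_j)s$, and the contribution of $a_j$ to \eqref{slot} is cancelled by the gain.

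For each of the successive vectors $Y$, the chain rule gives $\sum_jI(x_j;Y\mid\cF_j)\le H(Y)=O(t)$. So $L\sum_je_j$ has mean $o(t)$ over the schedule. At the end, \eqref{fit} bounds the remaining entropy by $s\,p(\varpi)+o(t)$. Averaging over the schedule proves \eqref{row} with error $(3\gamma+\gamma^2+o(1))t$, and $\gamma$ is arbitrary.
\end{proof}

The next lemma is needed for Lemma \ref{L:struct}, and again in Section \ref{S:dissect}.

\begin{lemma}\label{L:shatter}
Fix $K,K'$. Let $s\le t$, let $\theta$ be generic, and let $\cZ\subset\{-K,\dots,K\}^s$ have at least $2^{s/2}$ elements. There are a law $\pi$ on $\theta\cZ$ and a set $A$ of at least $c_Ks$ coordinates, none constant on $\cZ$, with the following property. If $\delta$ is substantial, then only $e^{o(t)}$ vectors $y\in\{-K',\dots,K'\}^s$ with a given restriction to $A^c$ have $|\hat\pi(y)|\ge\delta$. Here $c_K>0$ depends only on $K$.
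\end{lemma}

\begin{proof}
Say that $\cZ$ shatters $A$ if its projection to $A$ contains a product of two-element sets. If it shatters no set larger than $d$, then $|\cZ|\le\sum_{i\le d}\binom si\binom{2K+1}2^i$ by \cite{HL}. So it shatters some $A$ with $|A|\ge c_Ks$. Choose one $z\in\cZ$ above each point of the product, and let $\pi$ be uniform on the vectors $\theta z$.

Suppose that $y,y'$ agree off $A$ and differ in at least $t/L$ places. Then $|\hat\pi(y-y')|$ is a product of cosines, and genericity bounds it by $e^{-cL^3}$. If $r$ vectors, pairwise so related, all have $|\hat\pi|\ge\delta$, then Cauchy--Schwarz in $L^2(\pi)$ gives $r^2\delta^2\le r+r^2e^{-cL^3}$. Thus $2\delta^{-2}$ Hamming balls of radius $t/L$ cover the vectors in question.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:struct}]
Let $\pi$ be a measure of mass at most one, and let $\pi_*$ be a complex measure with $|\pi_*|\le\pi$. Suppose that $|\hat\pi_*|\ge\delta$ on the support of a law $\nu$. For suitable phases $g(y)$, H\"older's inequality gives
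\[
\delta^{2N}\le\int\bigl|\E_{y\sim\nu}\,g(y)e^{\rmi y\cdot\xi}\bigr|^{2N}d\pi(\xi)\le\E|\hat\pi(\sigma-\sigma')|,
\]
where $\sigma,\sigma'$ are independent sums of $N$ samples from $\nu$. Fixing $\sigma'$, we see that with probability at least $\delta^{2N}/2$ the sum $\sigma$ lies in a fixed translate of
\begin{equation}\label{spec}
\{z\in\{-2N,\dots,2N\}^s:|\hat\pi(z)|\ge\delta^{2N}/2\}.
\end{equation}

We maintain $S$, $A$, $\pi$ and $\pi_*$ with two properties. First, $\mu(S)$ and $\min_S|\hat\pi_*|$ are substantial. Second, for every substantial $\delta$, only $e^{o(t)}$ elements of \eqref{spec} share a restriction to $A^c$. Thus $S$ is controlled by $A^c$. We start with $S=\V_s$, $A=\emptyset$ and $\pi=\pi_*=\delta_0$.

For $\mu'$ as in the statement and $\theta$ generic, consider the set of $z\in\{-2N,\dots,2N\}^s$ with $|\hat\mu'(\theta z)|\ge t^{-2N}/2$. Suppose that all these sets are thin over $A$. Any law on $\cT(\mu')$ gives mass at least $1/t$ to the vectors associated with a single $\theta$. So the first paragraph shows that $\cT(\mu')$ is controlled by $A$, and we stop with $B=A^c$.

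Otherwise, apply Lemma \ref{L:shatter} to more than $2^s$ such $z$ which agree on $A$. This gives $\pi'$ and a set $A'$ disjoint from $A$. Multiplying $\pi'$ by phases, we obtain $\pi_*'$ with $\int\hat\pi_*'\,d\mu'\ge t^{-2N}/2$. Replace $S$ by its subset where $|\hat\pi_*'|\ge t^{-2N}/4$, which has substantial measure. Replace $A,\pi,\pi_*$ by $A\cup A'$, $\pi*\pi'$ and $\pi_**\pi_*'$.

The second property persists because $|\hat\pi'(z)|$ does not depend on $z_A$. Given $z$ off $A\cup A'$, there are $e^{o(t)}$ choices for $z_{A'}$, and then $e^{o(t)}$ choices for $z_A$. Since $|A'|\ge cs$, the process stops after $O(1)$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:step}]
Let $\nu$ be any law on the set of values of $x$. Choose an event $E$ maximizing $|m|^2+\sqrt t\log\nu(E)$, where $m$ is the conditional mean on $E$. Then $\nu(E)\ge e^{-\sqrt t}$. Let $\nu'$ be $\nu$ conditioned on $E\cap\{m\cdot x\ge|m|^2-1\}$, which has probability at least $\nu(E)/(2t)$.

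An event of $\nu'$-probability at least $2te^{-t^{1/4}}$ has a mean $m'$ with $|m'|^2\le|m|^2+t^{3/4}$ and $m\cdot m'\ge|m|^2-1$. Hence $|m'-m|\le2t^{3/8}$, and so
\[
\nu'\{g\cdot(x-m)>2t^{7/8}\}\le2te^{-t^{1/4}}\qquad(g\in[-1,1]^s).
\]
Let $x^1,\dots,x^N$ be independent samples from $\nu'$, and apply this bound to them one at a time. For any fixed functions $\phi_a:\V_N\to[0,1]$, extended multilinearly, we get
\begin{equation}\label{lln}
\sum_a\phi_a(x^1_a,\dots,x^N_a)=\sum_a\phi_a(m_a,\dots,m_a)+O(t^{7/8})
\end{equation}
outside an event of probability $e^{-t^{1/5}}$.

Put $\sigma_R=x^1+\dots+x^R$ and $Y_R=\sigma_R/R$. Condition on two events: that $\sigma_N$ lies in the thin set provided by the hypothesis, and that \eqref{lln} holds for the number of occurrences of each sign pattern in each $A\in\mathcal A$. The intersection is symmetric and has substantial probability. So the conditioned samples are exchangeable, and $I(x^1;x^2,\dots,x^N)=O(L^2)$.

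For independent identically distributed signs, the mean of the first given their average is that average. The pattern counts and \eqref{fit}, applied to the Bernstein polynomial of $f$, therefore show that $x^1$ fits $(Y_R,\varpi_R)$ as required.

By \eqref{lln}, the total variation distances between the conditioned laws of $(x_a^1,\dots,x_a^N)$ and the product laws of mean $m_a$ sum to $o(t)$. Hence
\begin{align*}
\sum_RI(x^1;\sigma_R)&\le\sum_R\bigl(H(\sigma_R)-H(\sigma_{R-1})\bigr)+O(L^2)\\
&\le s\log2+\sum_{a\in B}h_N(m_a)+o(t)\le|B|F(\varpi)+s\log2+o(t).
\end{align*}
The law of $x^1$ is at most $e^{C\sqrt t}\nu$. Subtract $e^{-C\sqrt t}$ times this law from $\nu$, renormalize, and repeat. This writes the law of $x$ as a mixture of such laws with geometric weights. The index of the mixture has entropy $O(\sqrt t)$, and the lemma follows.
\end{proof}

\section{Dissection of the Integral}\label{S:dissect}

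In this section we show that, for nearly every matrix, most frequencies contribute nothing to the number of possible next rows.

From now on $\ep\in(0,1)$ is fixed, $t$ is large, and $1\le n\le(2-\ep)t/\log_2t$. We use small positive constants
\[
\ep_0,\ \kappa,\ \rho,\ g_0;\qquad\lambda_0,\ 1/\beta,\ \delta_1,\ \delta_2,\ \delta_3,\ \lambda,\ \eta .
\]
Each is small in terms of its predecessors. The first four are absolute, and the others also depend on $\ep$. Constants $C,c$ may depend on all of them unless called absolute. The constants implied in bounds such as $O(\lambda t)$ and $O(\sqrt\lambda\,t)$ are absolute. We write $\|\cdot\|$ for the operator norm, and $\|y\|_\pi$ for the distance from $y\in\R^d$ to $\pi\Z^d$.

For $X\in\cH_k$, with columns $X_a$, let $S(X)=\{w\in\V_t:Xw=0\}$. Its usual size will be comparable to
\[
z_k=2^{t+2k-1}(2\pi et)^{-k/2}(1-k/t)^{-(t-k)/2}\quad(k\ge1),\qquad z_0=2^t .
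\]
For $k\le n$ we have $z_k=2^tt^{-k/2}e^{O(k)}\ge2^{\ep t/3}$. Also
\[
Z_n:=z_0\cdots z_{n-1}=2^{nt}t^{-n(n-1)/4}e^{o(t^2/L)}.
\]

Let $s$ be the largest even integer not exceeding $(1-\ep/4)t$. Let $X_*$ consist of the last $t-s$ columns of $X$. Give $(\R/2\pi\Z)^k$ its Haar probability measure $d\theta$, and define
\[
\cR_\delta=\{\theta:\|X_*^T\theta\|_\pi\le\delta\sqrt t\},\qquad
D_U=\int_{\cR_{\delta_3}^c}\E_w\Bigl[e^{\rmi\theta\cdot Xw}\prod_{a\in U}w_a\Bigr]d\theta,
\]
where $w$ is uniform on $\V_t$ and $U\subset[t]$. A partial Hadamard matrix is \emph{typical} if every matrix $X$ formed by $k$ of its rows, for every $k$, satisfies the following. Here $C_1$ depends only on $\ep$.
\begin{enumerate}
\item[(T1)] For all $\delta>0$, the measure of $\cR_\delta$ is at most $t^{-k/2}e^{C_1\delta^2t+\eta t}$.
\item[(T2)] In every subcube of $\V_t$ with at most $\ep t/4$ fixed coordinates, $S(X)$ has density at most $t^{-k/2}e^{\eta t}$.
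\item[(T3)] For all $U$, we have $|D_U|\le t^{-k/2}e^{2|U|-\delta_3^2t/4}$.
\end{enumerate}
Call $X$ \emph{flat} if every $\theta$ with $\|X^T\theta\|_\pi\le\delta_1\sqrt t$ has all its coordinates within $1/(2\sqrt\beta)$ of $\frac\pi2\Z$. A row whose coordinate violates this for some $\theta$ is \emph{critical}. Being typical and being flat are both preserved when rows are deleted.

\begin{proposition}\label{P:typical}
At most $e^{-ct^2/L}Z_n$ matrices in $\cH_n$ are not typical.
\end{proposition}

\begin{proposition}\label{P:critical}
There are at most $2^{\ep t/4}$ ways to append a critical row to a typical matrix.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:typical}]
There are $e^{O(t)}$ choices of the set of rows, the subcube and $U$, so we may fix them. Let $q\sim\ep t/(4\log_2t)$ be even. Form $\Gamma$ from the complete graph on the $n$ rows by joining $q$ new vertices to the $k$ chosen rows. Its maximum degree is at most $2s/\log_2t$.

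For (T2), condition on the columns indexed by the fixed coordinates, and apply Theorem \ref{T3} to the other columns. The sum over $\cH_n$ of the $q$-th power of the density is then at most $Z_nt^{-kq/2}e^{o(t^2/L)}$. Markov's inequality gives the result.

For (T3), note that $D_U$ is real. Take a uniformly random $n\times t$ sign matrix, and expand $D_U^q$ using independent vectors $w_1,\dots,w_q$. Write the indicator of $\cH_n$ as a Fourier integral. Given the last $t-s$ columns, $\E[D_U^q;\cH_n]$ becomes an integral $\int\Psi_0\Psi_1\Psi_2$ over $|\Gamma|$ angles.

Here $\Psi_0$ contains the last $t-s$ columns and the indicators of $\cR_{\delta_3}^c$. Since $|\cos y|\le e^{-\|y\|_\pi^2/2}$, we have $|\Psi_0|\le e^{q(2|U|-\delta_3^2t/2)}$. The factors $\Psi_1,\Psi_2$ are expectations over the two halves of the first $s$ columns. By Parseval's identity, $\int|\Psi_1|^2$ is at most the probability that two independent families in $\V_{s/2}$ have the same inner products along $\Gamma$, and likewise for $\Psi_2$. Theorem \ref{T3} bounds this probability, with half the entries of $D$ equal to $-1$. By Cauchy--Schwarz,
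\[
\sum_{\cH_n}D_U^q\le Z_n\bigl(t^{-k/2}e^{2|U|-\delta_3^2t/2}\bigr)^qe^{o(t^2/L)},
\]
and Markov's inequality applies again.

For (T1), put $s'=t-s$ and let $b$ be a large integer depending on $\ep$. Let $z\in\Z^{s'}$ have independent coordinates. Each is set to zero with probability $1/b$, and otherwise is the difference of two independent uniform elements of $[b]$. A coordinate has atoms at most $2/b$, and its characteristic function satisfies $\varphi(2y)\ge e^{-C_1\|y\|_\pi^2}$. So (T1) follows if $\P_z(X_*z=0)\le t^{-k/2}e^{\eta t}$.

Expose the rows of a uniformly random $X_*$ in turn. Let $\nu$ be the law of $z$ conditioned to be orthogonal to the exposed rows, and suppose that this condition has probability at least $2^{-t}$. We claim that $|\cT(\nu)|\le t2^{s'/2}$.

If not, apply Lemma \ref{L:shatter} with $K=1$ to the elements of $\cT(\nu)$ associated with a single $\theta$. We get $\pi$ with $\E\hat\pi(z-z')=\int|\hat\nu|^2d\pi\ge t^{-2}$ for independent $z,z'\sim\nu$. Fixing $z'$, we find a set of $\nu$-measure at least $t^{-2}/2$ with at most $(2b)^{(1-c_1)s'}e^{o(t)}$ points. The atoms of $\nu$ are at most $2^t(2/b)^{s'}$, so this is impossible for large $b$.

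Thus, with probability $1-e^{-ct^2/L}$, at most $\eta t/L$ rows fall in their sets $\cT(\nu)$. In that case \eqref{anti} gives $\P_z(X_*z=0)\le\max(2^{-t},t^{-k/2}e^{\eta t})=t^{-k/2}e^{\eta t}$. Finally, by Theorem \ref{T3}, each choice of the last $s'$ columns occurs in at most $2^{-ns'}Z_ne^{o(t^2/L)}$ members of $\cH_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:critical}]
A critical new row $w$ satisfies $\|X^T\theta+uw\|_\pi\le\delta_1\sqrt t$ for some $\theta$ and some $u$ with $\|2u\|_\pi>\beta^{-1/2}$. Put $Q=\lceil\delta_1^{-1/2}\rceil$. By Dirichlet's theorem, some $1\le q\le Q$ has $\|qu\|_\pi\le\pi/Q$. Then $q\theta'\in\cR_{7\sqrt{\delta_1}}$ whenever $|\theta'-\theta|\le\delta_1/2$.

Such a ball of $\theta'$ has measure at least $t^{-k/2}$, and multiplication by $q$ preserves measure. By (T1), the possible $\theta$ are covered by $Qe^{49C_1\delta_1t+\eta t}$ balls of radius $\delta_1$. Fix a ball, and fix $u$ to within $\delta_1$. Any two corresponding rows then differ in $O(\beta\delta_1^2t)$ places. The bound follows when $\delta_1$ is small.
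\end{proof}

\section{Estimates for the Primary Region}\label{S:psi}

In this section we estimate weighted sums over $S(X)$. Let $X\in\cH_k$ with $1\le k\le n$. Let $V$ be its row space, let $P$ be the projection onto $V$, and put
\[
m=t-k,\qquad\Sigma_X=\frac tm(I-P),\qquad J_X=I-\Sigma_X=\frac{X^TX-kI}m .
\]
The matrix $J_X$ has zero diagonal. Its entries and its squared row norms are $O(n/t)=o(1)$. For even $p$, set $g_p(X)=\sum_{a,b}(J_X)_{ab}^p$.

We identify $\theta\in\R^k$ with $y=X^T\theta\in V$, so that $|y|=\sqrt t\,|\theta|$. A subspace is \emph{spread} if $\sum_{a\in U}y_a^2\le\ep_0|y|^2$ for all its elements $y$ and all $U$ with $|U|\le\kappa t$. It is \emph{clear} if $\|y\|_\pi\ge\delta_1\min(\sqrt t,|y|)$ for all its elements with $\theta\in[-\frac\pi4,\frac\pi4]^k$.

Let $A$ be real symmetric with $\|A\|\le3\lambda$, and let $h\in\mathbb C^t$ satisfy $|h|^2\le\lambda t$. Define $\psi(y)=\E_w\exp(\frac12w^TAw+(h+\rmi y)\cdot w)$. The function $\psi(X^T\theta)$ has periods $\pi e_i$ and $\frac\pi2(e_i\pm e_j)$, because two rows agree in an even number $t/2$ of places. So
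\begin{equation}\label{inv}
\sum_{w\in S(X)}e^{w^TAw/2+h\cdot w}=2^t\int\psi(X^T\theta)\,d\theta=b_k\int_{\mathcal D}\psi(y)\,dy .
\end{equation}
Here $b_k=2^{t+2k-1}(2\pi)^{-k}t^{-k/2}$, and $\mathcal D\subset V$ is the image of two cubes: $[-\frac\pi4,\frac\pi4]^k$ and its translate by $\frac\pi2e_1$.

Lemma \ref{L:zeta} supplies independent complex variables $\zeta_1,\dots,\zeta_t$ with $|\zeta_a|=2$, $\E\zeta_a=0$ and $\E e^{(1+\zeta_a)z^2/2}=\cosh z$. We regard $\zeta$ and $\tau=I+\zeta$ as diagonal matrices. We have the Gaussian identity
\begin{equation}\label{heat}
e^{\partial^TA\partial/2}e^{z^T\tau z/2}=\det(I-\tau A)^{-1/2}e^{z^T\Omega z/2},\qquad\Omega=(I-\tau A)^{-1}\tau,
\end{equation}
between power series in $A$. Let $\psi_\zeta(y)$ be its right side at $z=h+\rmi y$. Averaging over $\zeta$ gives $\psi=\E\psi_\zeta$.

Let $W\subset V$ be spread, with projection $Q$. Let $\Sigma$ be the inverse of the compression of $I-A$ to $W^\perp$, extended by zero. Put $J=I-\Sigma$, so that $\|J-Q\|=O(\lambda)$. If $W=V$ and $A=(k/t)I$, then $J=J_X$. On the convex set
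\[
\cG=\{\zeta:\max_a|\zeta_a|\le2,\ \|Q\zeta Q\|\le\tfrac14\},
\]
the matrix $I+J\zeta$ has bounded inverse, and $\operatorname{Re}Q\Omega Q\succeq\frac12Q$. There we define
\[
\ell=\log\det(I+J\zeta),\qquad R=(I+J\zeta)^{-1}J,\qquad G=\zeta(I+J\zeta)^{-1}=\zeta-\zeta R\zeta,
\]
with $\ell(0)=0$. For $z=h+\rmi y_0$, Gaussian integration gives
\begin{equation}\label{gauss}
\int_W\psi_\zeta(y_0+y)\,dy=\mathcal K\,e^{-\ell/2+z^TMz/2},
\end{equation}
where
\begin{gather*}
\mathcal K=(2\pi)^{\dim W/2}\det\nolimits_{W^\perp}(I-A)^{-1/2},\\
M=\Omega-\Omega(Q\Omega Q)^{-1}\Omega=\Sigma+\Sigma G\Sigma .
\end{gather*}
Here $Q\Omega Q$ is inverted on $W$. To check these identities, take $\tau$ invertible. By block inversion, $M$ is the inverse of the compression of $\tau^{-1}-A$ to $W^\perp$, which is $\tau(I+J\zeta)^{-1}\Sigma$. By Jacobi's identity,
\[
\det(I-\tau A)\det\nolimits_W\Omega=\det\tau\,\det\nolimits_{W^\perp}(\tau^{-1}-A)=e^\ell\det\nolimits_{W^\perp}(I-A).
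\]
Lemma \ref{L:mom} bounds $\ell$, $R$ and $G$ in terms of
\[
\Phi_p(J)=\sum_a|J_{aa}|^p+\sum_{a,b}|J_{ab}|^{p+2}.
\]
Note that $\Phi_p(J_X)=g_{p+2}(X)$. Finally, for real symmetric $B$, put $\cL_B(w)=\langle B,ww^T-\Sigma_X\rangle$.

\begin{proposition}\label{P:primary}
Let $X$ be typical and flat.
\begin{enumerate}
\item[(i)] Suppose that $V$ has a clear subspace of codimension at most $j$ and a spread subspace of codimension at most $r$. If $h$ is real and $\|B\|\le\lambda$, then
\[
\sum_{w\in S(X)}e^{h\cdot w+\cL_B(w)}\le z_kt^j\exp\bigl(C_0|h|^2+C(1+j+r+g_4(X)+|B|^2)\bigr),
\]
where $C_0\ge1$ is absolute.
\item[(ii)] If $V$ is clear and spread, then \eqref{inv} equals
\[
b_k\Bigl(\E\Bigl[\int_V\psi_\zeta;\cG\Bigr]+O(e^{-ct})\Bigr).
\]
\end{enumerate}
\end{proposition}

The proposition rests on the following local estimate.

\begin{lemma}\label{L:ball}
Let $W$ be spread. Let $y_0\perp W$ satisfy $|y_0|\le\delta_2\sqrt t$ and $\max_a|y_{0a}|\le\pi/2$. Then
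\[
\int_{y\in W,\ |y|\le\rho\sqrt t}\psi(y_0+y)\,dy=\mathcal K\,\E[e^{-\ell/2+z^TMz/2};\cG]+O(e^{-ct}).
\]
The expectation has modulus at most $C\exp(C\Phi_2(J)+C|h|^2-c|y_0|^2)$. These constants are absolute.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:primary}]
If $\xi$ is Gaussian with covariance $A+3\lambda I$, then
\[
\psi(y)=e^{-3\lambda t/2}\,\E_\xi\prod_a\cosh(h_a+\xi_a+\rmi y_a).
\]
For complex $u$ we have $|\cosh(u+\rmi y)|\le\exp(O(|u|^2)-\|y\|_\pi^2/10)$. Hence
\begin{equation}\label{decay}
|\psi(y)|\le\exp\bigl(O(\lambda t)-\|y\|_\pi^2/10\bigr).
\end{equation}
Next expand $e^{u\cdot w}=\prod_a(\cosh u_a+w_a\sinh u_a)$ with $u=h+\xi$. Since $|\cosh u_a|+e^2|\sinh u_a|\le e^{9|u_a|}$, (T3) gives
\begin{equation}\label{deep}
\Bigl|\int_{\cR_{\delta_3}^c}\psi(X^T\theta)\,d\theta\Bigr|\le t^{-k/2}\exp\bigl(O(\sqrt\lambda\,t)-\delta_3^2t/4\bigr).
\end{equation}

Let $W_1$ be the clear subspace, and let $W$ be its intersection with the spread one. Put $\cS=\{y\in\mathcal D:\|y\|_\pi\le\delta_2\sqrt t\}$. By flatness, each point of $\cS$ is coordinatewise close to the centre of its cube. So if $y,y'\in\cS$ lie in the same cube and $y-y'\in W_1$, then
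\begin{equation}\label{close}
\delta_1|y-y'|\le\|y\|_\pi+\|y'\|_\pi\le2\delta_2\sqrt t .
\end{equation}
A ball of radius $\sqrt t$ and dimension at most $n$ has volume $e^{o(t)}$, and each cube has diameter at most $t$. Thus $\cS$ has volume at most $t^je^{o(t)}$. Apply \eqref{decay} on $\cS\setminus\cR_{\delta_3}$, and apply it with (T1) on $\cR_{\delta_3}\setminus\cS$. Together with \eqref{deep}, this shows that
\[
\int_{\mathcal D}\psi=\int_{\cS}\psi+O(t^je^{-\delta_3^2t/20}).
\]

Now slice each cube by translates of $W$. On a slice that meets $\cS$, choose a point minimizing $\|\cdot\|_\pi$, and let $y_0$ be its shortest representative modulo $\pi\Z^t$. The minimizer is interior, so $y_0\perp W$. By \eqref{close}, the ball of radius $\rho\sqrt t$ about it contains the part of $\cS$ on the slice, and this ball lies in the cube. Translation by an element of $\pi\Z^t$ changes $\psi$ only by a sign. By \eqref{decay}, the integral over this part of $\cS$ therefore equals the integral in Lemma \ref{L:ball}, up to sign and an error $O(e^{-\delta_2^2t/20})$.

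In case (ii), the first cube is a single slice with $y_0=0$. The second cube misses $\cS$. Indeed, if $\frac\pi2e_1+\phi$ gave a point of $\cS$, then clearness applied to $2\phi$ would give $|\phi|\le\delta_2/\delta_1$, whereas $\|\frac\pi2X^Te_1\|_\pi=\frac\pi2\sqrt t$. This proves (ii).

For (i), take $A=(k/t)I+2B$. Within a translate of $W_1$, \eqref{close} shows that $|y_0|$ is at least $\delta_1/2$ times the distance to the slice with the least $|y_0|$. So $e^{-c|y_0|^2}$ has integral at most $2C^rt^j$ over the slices of the two cubes. The additive errors are negligible, because $\mathcal K\ge e^{-O(\lambda t)}$. Also $|J-J_X|^2\le C(j+r+|B|^2)$, whence $\Phi_2(J)\le C(g_4(X)+j+r+|B|^2)$. Expanding the determinant to second order gives
\[
b_ke^{-k/2}\mathcal K\le z_k\exp\bigl(\langle B,\Sigma_X\rangle+C(j+r+|B|^2)\bigr),
\]
and (i) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:ball}]
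All constants here are absolute. On the ball, $|\psi_\zeta|\le e^{C\rho^2t}$. Since $\P(\cG^c)\le e^{-ct}$ by Lemma \ref{L:mom}, we may discard $\cG^c$ if $\rho$ is small. On $\cG$ we have $|\psi_\zeta(y_0+y)|\le e^{-|y|^2/8}$ outside the ball. So the first statement follows from \eqref{gauss}.

As $Qy_0=0$, the first expression for $M$ gives
\[
\operatorname{Re}z^TMz\le-\sum_ay_{0a}^2\operatorname{Re}\tau_a+C\bigl(|Q\zeta y_0|^2+\lambda|y_0|^2+|h||y_0|+|h|^2\bigr).
\]
Write $y_0=y'+y''$, where $y''$ holds the entries of modulus greater than $\ep_0$. There are at most $\kappa t$ of these, so $|Q\zeta y''|^2\le4\ep_0|y_0|^2$. The function $|Q\zeta y'|$ is $\ep_0$-Lipschitz in $\zeta$, and has mean square $o(1)|y_0|^2$.

Apply H\"older's inequality with exponents $10/\pi^2$, $154$ and $154$ to the factors $\prod_a|e^{-\tau_ay_{0a}^2/2}|$, $|e^{-\ell/2}|$ and $e^{C|Q\zeta y'|^2}$. By Lemma \ref{L:zeta}, the first has norm at most $e^{-c|y_0|^2}$. By Lemma \ref{L:mom}, the second has norm at most $Ce^{C\Phi_2(J)}$ on $\cG$. By Gaussian concentration, the third has norm at most $2e^{o(1)|y_0|^2}$. For small $\ep_0$ and $\lambda$ this gives the bound.
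\end{proof}

\section{The Scarcity of Irregular Matrices}\label{S:irreg}

Call $X$ \emph{regular} if it is typical and flat, $V$ is clear and spread, and $g_4(X)\le g_0$. For regular $X$, Proposition \ref{P:primary}(ii) with $A=(k/t)I$ gives
\begin{equation}\label{exact}
\sum_{w\in S(X)}e^{h\cdot w}=z_k\bigl(\E[e^{-\ell/2+h^TMh/2};\cG]+O(e^{-ct})\bigr).
\end{equation}
By Lemma \ref{L:mom}(i),(ii) and Cauchy--Schwarz, we can choose $g_0$ so that $\Xi=\E[e^{-\ell/2};\cG]$ is within $1/4$ of $1$. Then $|S(X)|\ge z_k/2$. Let $X^{(k)}$ denote the first $k$ rows of $X$.

\begin{proposition}\label{P:regular}
For all but $e^{-ct}Z_n$ matrices $X\in\cH_n$, the matrices $X^{(1)},\dots,X^{(n)}$ are all regular.
\end{proposition}

A \emph{test} is a function $f:\V_n\to\R$ with $\E e^{f(x)}\le1$ for uniform $x$. The next two lemmas say that a failure to be clear or spread is detected by a test from a short list.

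\begin{lemma}\label{L:clear}
For each $j\ge0$ there is a list of at most $e^{3jt}$ pairs $(f,\cI)$, where $f$ is a test and $\cI$ is a set of at most $\beta j$ rows, with the following property. For each flat $X\in\cH_n$ there are $j$ and a pair on the $j$-th list such that $\sum_af(X_a)\ge\frac15jt\log\beta$, and the span of the rows outside $\cI$ has a clear subspace of codimension at most $j$.
\end{lemma}

\begin{lemma}\label{L:spread}
For each $r\ge0$ there is a list of at most $C^{rn}$ tests with the following property. For each $X\in\cH_n$ there are $r$ and a test on the $r$-th list such that $\sum_af(X_a)\ge crt$, and $V$ has a spread subspace of codimension $r$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:regular}]
We first note a consequence of (T2). If $h$ is real and $\max|h_a|\le\lambda_0$, the law proportional to $e^{h\cdot w}$ is a mixture of uniform laws on subcubes, in which each coordinate is fixed independently with probability at most $\lambda_0$. For small $\lambda_0$, more than $\ep t/4$ coordinates are fixed with probability at most $2^{-t}$. So a typical $X\in\cH_k$ satisfies
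\begin{equation}\label{crude}
\sum_{w\in S(X)}e^{h\cdot w}\le2^{t+1}t^{-k/2}e^{\eta t+|h|^2/2}.
\end{equation}
Next, appending $w$ to $X$ adds $(ww^T-\Sigma_X)/(m-1)$ to $J_X$. Hence, for $p=4,6$,
\begin{equation}\label{gp}
g_p(X,w)=g_p(X)+\frac p{m-1}\cL_{J_X^{\circ(p-1)}}(w)+O\bigl(t^{-2}g_{p-2}(X)+t^{2-p}\bigr),
\end{equation}
where $\circ$ denotes an entrywise power. We have $g_2\le2n$, $\|J_X^{\circ3}\|=o(1)$ and $|J_X^{\circ3}|^2=o(1)g_4$.

We now count the typical flat matrices with given $j$, $r$ and given entries on the two lists. Let $f$ be the average of the two tests, which is again a test. Reorder the rows so that those in $\cI$ come last. Put $f_k=\log\E[e^f\mid x_1,\dots,x_k]$ and
\[
\Psi_k=\lambda_0\sum_af_k(X_a)+\omega_kg_4(X^{(k)}).
\]
Here $0\le\omega_{k+1}\le\omega_k-K$ and $\omega_k\le2t$, for a large constant $K$.

If the next row is $w$, then $f_{k+1}(X_a)-f_k(X_a)=\log(1+b_aw_a)$, where $|b_a|<1$ is determined by $X^{(k)}$. This is at most $b_aw_a-b_a^2/4$. Take $\lambda_0\le1/(4C_0)$, $h=\lambda_0b$ and $B=4\omega_{k+1}J_{X^{(k)}}^{\circ3}/(m-1)$. Then
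\[
\Psi_{k+1}-\Psi_k\le h\cdot w-C_0|h|^2+\cL_B(w)-Kg_4(X^{(k)})+O(1).
\]
Since $\cL_B=o(t)$, \eqref{crude} always gives
\[
\sum_{w\in S(X^{(k)})}e^{\Psi_{k+1}-\Psi_k}\le z_ke^{2\eta t-|h|^2/2}.
\]
If $X^{(k)}$ contains no row of $\cI$, the sum is also at most $z_kt^je^{C(1+j+r)}$. This follows from Proposition \ref{P:primary}(i) when $|h|^2\le\lambda t$, and from the last display otherwise. The case $k=0$ is immediate.

Take $\omega_k=K(n-k)$ and multiply these bounds. The number of typical flat matrices with given $(j,r)$ is at most
\[
Z_n\,e^{3jt}C^{rn}\,t^{jn}e^{C(1+j+r)n}\,e^{2\eta\beta jt}\exp\bigl(-\tfrac12\lambda_0(\tfrac15jt\log\beta+crt)\bigr).
\]
We have $t^n\le4^t$, and we choose $\beta$ with $\lambda_0\log\beta\ge70$. The terms with $(j,r)\ne(0,0)$ then sum to at most $e^{-ct}Z_n$. The total number of typical flat matrices is at most $e^{Cn}Z_n$.

When $j=r=0$, every $X^{(k)}$ has a clear and spread row space. To count such matrices with $g_4(X^{(k_0)})>g_0$, add $t$ to $\omega_k$ up to time $k_0$, and remove it then. This gains a factor $e^{-g_0t}$, so they too number at most $e^{-ct}Z_n$.

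Finally, from a typical matrix that is not flat, delete critical rows one at a time until it is flat. By Proposition \ref{P:critical}, the number of such matrices is at most
\[
\sum_{i\ge1}(n2^{\ep t/4})^ie^{Cn}Z_{n-i}\le e^{-ct}Z_n,
\]
since $z_k\ge2^{\ep t/3}$. Proposition \ref{P:typical} accounts for the rest.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:clear}]
We choose $\theta_1,\theta_2,\dots$ and truncations $u_1,u_2,\dots$ of them. At each stage let $\cI=\{i:\sum_lu_{li}^2\ge1/(4\beta)\}$. Let $W_1$ be the space of vectors that vanish on $\cI$ and are orthogonal to the $u_l$ chosen so far. Consider the $\theta\in W_1\cap[-\frac\pi4,\frac\pi4]^n$ with $|\theta|\ge\frac14$ and $\|X^T\theta\|_\pi\le\delta_1\sqrt t$. Take $\theta_l$ to be one whose partial sums of squares reach $1/16$ at the earliest possible index $i_l$. Let $u_l$ agree with $\theta_l$ up to $i_l$ and vanish afterwards.

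The $i_l$ are nondecreasing, so the $u_l$ are orthogonal. By flatness,
\begin{equation}\label{stair}
\tfrac1{16}\le|u_l|^2\le\tfrac18,\qquad\sum_lu_{li}^2\le\tfrac1{2\beta}\quad\text{for all }i .
\end{equation}
Suppose that the process stops after $j$ choices. Then $|\cI|\le\beta j$, and $W_1$ is clear. For $|\theta|\ge\frac14$ clearness is the stopping rule. For smaller $\theta$, apply the rule to an integer multiple of norm between $\frac14$ and $\frac12$.

We claim that, with $C$ absolute,
\begin{equation}\label{smallball}
\E\exp\Bigl(-\frac\beta2\sum_l\|\theta_l\cdot x\|_\pi^2\Bigr)\le(C\beta^{-1/4})^j .
\end{equation}
For positive definite $\Lambda$, let $\gamma_\Lambda(z)=(\det\Lambda)^{-1/4}e^{-z^T\Lambda^{-1}z/2}$. If $\alpha=v^T\Lambda^{-1}v\le\frac12$, then
\[
\tfrac12\gamma_\Lambda(z+v)+\tfrac12\gamma_\Lambda(z-v)\le\gamma_{\Lambda+2vv^T}(z).
\]
This follows from $\cosh u\le e^{u^2/2}$, from $e^{-\alpha/2}\le(1+2\alpha)^{-1/4}$, and from the Sherman--Morrison formula.

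The integrand in \eqref{smallball} is at most $\beta^{-j/4}\sum_{z\in\pi\Z^j}\gamma_{I/\beta}(z+(\theta_l\cdot x)_l)$. Average over $x_1,x_2,\dots$ in order, using the last inequality, and eliminate coordinate $l$ just after $x_{i_l}$. By \eqref{stair}, $\alpha\le\frac12$ throughout. At the moment of elimination, orthogonality gives $\Lambda_{ll'}=0$ for the other remaining $l'$, and $\frac18\le\Lambda_{ll}\le1$. So the sum over $z_l$ factors out and is at most $C$. This proves \eqref{smallball}.

Thus $f(x)=j\log(\beta^{1/4}/C)-\frac\beta2\sum_l\|\theta_l\cdot x\|_\pi^2$ is a test. Among all systems that arise, keep one for each value of $\cI$ and of the $\theta_l$ rounded to multiples of $1/t$. This leaves at most $t^{2nj}\le e^{3jt}$ systems. The system kept for $X$ has $\|X^T\theta_l\|_\pi\le2\delta_1\sqrt t$ for all $l$. For large $\beta$ and small $\delta_1$, this gives the required bound on $\sum_af(X_a)$.
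\end{proof}

\begin{proof}[Proof of Lemma \ref{L:spread}]
Let $g$ be standard normal. Choose $K$ with
\[
\E\exp\bigl(\tfrac14(\sqrt{\pi/2}\,|g|-K)_+^2\bigr)\le e^{\ep_0/128},
\]
and take $\kappa\le\ep_0/(4K^2)$. Choose a maximal orthonormal family of vectors in $\R^n$ violating the definition of spread. Let them be the rows of an $r\times n$ matrix $U$. Then $\ker U$ is spread.

Put $d_U(x)=\operatorname{dist}(Ux,[-K,K]^r)$. By the triangle inequality, each row of $U$ contributes at least $(\sqrt{\ep_0t}-K\sqrt{\kappa t})^2\ge\ep_0t/4$ to $\sum_ad_U(X_a)^2$. Replace $U$ by a nearest point of a $\frac14\sqrt{\ep_0r}$-net of the matrices with orthonormal rows. The net has $C^{rn}$ elements, and now $\sum_ad_U(X_a)^2\ge\ep_0rt/16$.

The function $e^{d_U^2/4}$ is convex, and a random sign is a conditional expectation of $\sqrt{\pi/2}\,g$. By Jensen's inequality, $f=d_U^2/4-\ep_0r/128$ is a test. It satisfies $\sum_af(X_a)\ge\ep_0rt/128$.
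\end{proof}

\section{An Estimate for the Branching Ratio}\label{S:ratio}

In this section we find the factor by which a new row shrinks $S(X)$. For $k\ge1$ and $m=t-k$, let
\[
p_k=\frac{4\sqrt m}{\sqrt{2\pi}\,t}\exp\Bigl(\frac t{2m^2}-\frac3{4m}\Bigr).
\]
Let $p_0$ be half the value of this expression at $k=0$.

\begin{proposition}\label{P:ratio}
Let $X\in\cH_k$ be regular, where $1\le k<n$. Let $w$ be uniform on $S(X)$, and put $\Delta=g_6(X)+1/t$.
\begin{enumerate}
\item[(i)] For symmetric $B$ we have $|\E\cL_B|\le C|B|\sqrt\Delta$ and $\E\cL_B^2\le C|B|^2$. If $|B|\le\lambda/2$, then $\E e^{\cL_B}\le\exp(C|B|\sqrt\Delta+C|B|^2)$.
\item[(ii)] There are a symmetric matrix $B$ and a function $Y$ such that, whenever $(X,w)$ is regular,
\[
\frac{|S(X,w)|}{p_k|S(X)|}=1+\cL_B(w)+Y(w)+O(t^{-2}).
\]
Here $|B|\le C\sqrt\Delta/t$, $\E Y=O(t^{-2})$ and $\E Y^2=O(t^{-3})$. On $S(X)$ we have $\cL_B=O(t^{-1/2})$ and $Y=O(1/t)$.
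\end{enumerate}
\end{proposition}

Write $\E^*F=\Xi^{-1}\E[e^{-\ell/2}F;\cG]$. Let $\Theta_j$ be the tensor of $j$-th derivatives of $\E^*e^{z^TGz/2}$ at $z=0$.

\begin{lemma}\label{L:tensor}
If $X$ is regular, then $|\Theta_j|^2\le Ct^{\lfloor j/4\rfloor}$ for $j\le8$, and $|\Theta_4+2\sum_ae_a^{\otimes4}|\le C$. The off-diagonal part of $\Theta_2$ has norm at most $C\sqrt\Delta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:ratio}]
We suppress errors $O(e^{-ct})$. Put $\Pi=I-P$, $\sigma^2=t/m$ and $x=w/\sigma$. Then $x\in V^\perp$ and $|x|^2=m=\dim V^\perp$. Let $T_j$ be the tensor of $j$-th derivatives at $0$ of
\[
\mathcal M(h)=\E e^{h\cdot x-|\Pi h|^2/2}.
\]
By \eqref{exact} and Cauchy's estimates, $T_j=\sigma^j\Pi^{\otimes j}\Theta_j$.

The matrix $T_2=\E xx^T-\Pi$ has zero diagonal. So $|T_2|^2=\sigma^2\langle T_2,\Theta_2\rangle$ involves only the off-diagonal part of $\Theta_2$, and $|T_2|\le C\sqrt\Delta$. Now $\E\cL_B=\sigma^2\langle B,T_2\rangle$, while Proposition \ref{P:primary}(i) gives $\E e^{\pm\lambda\cL_B/|B|}\le C$. This proves (i).

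We next find the moments of the forms $T_j(x)$. Let ${:}T{:}$ denote the Wick product of a symmetric tensor $T$ of order $j$, with respect to the standard Gaussian on $V^\perp$. By the definition of $T_j$, we have $\E\,{:}T{:}(x)=\langle T,T_j\rangle$. We use two standard identities \cite[Chapter 3]{Janson}. First,
\[
T(x)=\sum_i\binom j{2i}(2i-1)!!\;{:}\tr^iT{:}(x).
\]
Second, $({:}T{:})^2$ is a fixed combination of the Wick products of the contractions of $T$ with itself, each of which has norm at most $|T|^2$.

As $|x|^2=m$, the Laplacian of $\mathcal M$ on $V^\perp$ is $-2h\cdot\nabla\mathcal M-|h|^2\mathcal M$. Comparing coefficients gives
\begin{gather*}
\tr T_2=0,\qquad\tr T_4=-4T_2-2\Pi,\\
\tr T_6=-8T_4-12\operatorname{Sym}(\Pi\otimes T_2),\qquad\tr^2T_6=16\Pi-(2m-24)T_2 .
\end{gather*}
With Lemma \ref{L:tensor}, these yield
\[
\E T_4(x)=|T_4|^2-24|T_2|^2-6m,\qquad\E T_6(x)=O(t).
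\]

Let $U=\sum_a(\Pi e_a)^{\otimes4}$ and $T'=T_4+2\sigma^4U$. By Lemma \ref{L:tensor}, $|T'|\le C$. The fourth Hermite polynomial equals $-2$ at $\pm1$, so $\langle T_4,U\rangle=-2t\sigma^{-4}$. Also $|U|^2=\sum\Pi_{ab}^4=\sigma^{-8}(t+g_4(X))$. Expanding $|T'|^2$ now gives $|T_4|^2=4t+O(1)$.

Since $U(x)$ is constant, $T_4(x)$ differs by a constant from ${:}T'{:}(x)+6(\tr T')(x)$. The first term has second moment at most $C\max_{j\le8}|T_j|=O(t)$. The second has variance at most $C|\tr T'|^2=O(t)$, by (i). Therefore $\chi_j=m^{-j/2}T_j(x)$ satisfies
\begin{equation}\label{chi}
\E\chi_4=\frac{4t}{m^2}-\frac6m+O(t^{-2}),\quad\operatorname{Var}\chi_4=O(t^{-3}),\quad\E\chi_6=O(t^{-2}).
\end{equation}
Put $u=w^TGw/m$. Then $\chi_j=(j-1)!!\,\E^*u^{j/2}$. So Lemma \ref{L:mom}(ii),(iii) gives $\chi_j=O(t^{-j/4})$ for $j=2,4,6$ and every $w\in S(X)$.

Now suppose that $(X,w)$ is regular, and let $\cG'\subset\cG$ be the set $\cG$ formed from its row space. Apply Proposition \ref{P:primary}(ii) to $X$ and to $(X,w)$, with the same $A=(k/t)I$. In the second case integrate first over $V$, by \eqref{gauss}, and then in the direction of $w$. Since $w^TMw=(t^2/m)(1+u)$, we get
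\[
\frac{|S(X,w)|}{|S(X)|}=\frac{4\sqrt m}{\sqrt{2\pi}\,t}\,\E^*\bigl[(1+u)^{-1/2};\cG'\bigr].
\]
On $\cG'$ we have $|w^T\zeta w|\le t/4$ and $|P\zeta w|\le\sqrt t/4$. Also $R=P(I+P\zeta P)^{-1}P+o(1)$ in operator norm. Hence $|u|\le\frac12$ there. By Taylor's theorem and Lemma \ref{L:mom}, the last expectation is
\[
1-\tfrac12\chi_2+\tfrac18\chi_4-\tfrac1{48}\chi_6+O(t^{-2}).
\]
Finally $\chi_2=\cL_{T_2}(w)/t$. By \eqref{chi}, (ii) holds with
\[
B=-\frac{e^{-\E\chi_4/8}}{2t}T_2,\qquad Y=\frac{\chi_4-\E\chi_4}8-\frac{\chi_6}{48}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:tensor}]
Fix an index $\mathbf a=(a_1,\dots,a_j)$. Let $U$ be its set of values, and let $d_b$ be the multiplicity of $b\in U$. Let $\zeta^0$ be $\zeta$ with its $U$-coordinates set to zero. This changes $P\zeta P$ by $o(1)$. By Lemma \ref{L:mom}, we may therefore replace $\cG$ by its subset $\{\|P\zeta^0P\|\le\frac16\}$, at a cost $O(e^{-ct})$.

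Put $\Lambda=R(\zeta^0)_{UU}$. Its entries, like those of $R$, are $o(1)$. By Schur complements,
\[
e^{\ell(\zeta)}=e^{\ell(\zeta^0)}\det(I+\Lambda\zeta_U),\qquad G_{UU}=\zeta_U(I+\Lambda\zeta_U)^{-1},
\]
and $\Lambda=R_{UU}(I-\zeta_UR_{UU})^{-1}$. Average over $\zeta_U$, using \eqref{heat}. Then $\Xi\,\Theta_j(\mathbf a)$ becomes the expectation of $e^{-\ell(\zeta^0)/2}$ times
\begin{equation}\label{series}
\partial_{\mathbf a}\,e^{-\partial^T\Lambda\partial/2}\prod_{b\in U}\varphi(z_b)\Big|_{z=0},\qquad\varphi(z)=e^{-z^2/2}\cosh z=1-\frac{z^4}{12}+\cdots.
\end{equation}

A monomial in the entries of $\Lambda$ corresponds to a multigraph on $U$, with loops allowed. It can occur in \eqref{series} only if $\deg b+d_b$ is even and at least $4$ for every $b$. Call such a graph \emph{admissible}. Substituting for $\Lambda$ in terms of $R$ replaces edges by walks, which preserves admissibility. The resulting series converges in a fixed neighbourhood of $0$, and there are finitely many minimal admissible graphs $\Gamma$. Also $\ell(\zeta)-\ell(\zeta^0)=o(1)$. By Cauchy--Schwarz,
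\[
|\Theta_j(\mathbf a)|^2\le C\sum_\Gamma\E\Bigl[\prod_{bc\in\Gamma}|R_{bc}|^2;\cG\Bigr]+e^{-ct}.
\]

Now sum over all $\mathbf a$ with a given pattern of coincidences. The matrix $\mathcal W=(|R_{bc}|^2)$ has row sums at most $1$. A component of $\Gamma$ containing a cycle of length $l\ge1$ contributes at most $\tr\mathcal W^l\le\Phi_2(R)$, which has bounded moments. A tree component contributes at most $t$. A tree is either one vertex of multiplicity at least $4$, or has two leaves of multiplicity at least $3$. This proves the first bound.

For $j=4$, no tree occurs unless $\mathbf a=(a,a,a,a)$. In that case \eqref{series} is $-2+O(|R_{aa}|)$, and the same expression without $\partial_{\mathbf a}$ is $1+O(|R_{aa}|)$. So $|\Theta_4(\mathbf a)+2|^2\le C\E[|R_{aa}|^2;\cG]+e^{-ct}$, which proves the second bound.

For $\mathbf a=(a,b)$ with $a\ne b$, an admissible graph contains a triple edge, or an edge and two loops. The sum over $a,b$ is then at most $C\E[\Phi_4(R);\cG]+e^{-ct}\le C\Delta$.
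\end{proof}

\section{Implications for Counting and Sampling}\label{S:count}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Call $X\in\cH_k$ \emph{good} if $X^{(1)},\dots,X^{(k)}$ are regular. Put
\[
\mathcal N=2^{nt}\prod_{k=0}^{n-2}p_k^{\,n-1-k}.
\]
By Stirling's formula, $|S(X)|=\binom t{t/2}=2^tp_0(1+O(t^{-2}))$ for $X\in\cH_1$.

\emph{The upper bound.} For $X\in\cH_k$ let $\Gamma(X)=(|S(X)|e^{g_6(X)})^{n-k}$. Let $X$ be good, with $1\le k<n$, and put $i=n-k-1$. By Proposition \ref{P:ratio}(ii) and \eqref{gp},
\[
\sum_{w:\,(X,w)\text{ good}}\Gamma(X,w)\le p_k^{\,i}\,\Gamma(X)\,e^{-g_6(X)+Cn/t^2}\,\E e^{i(\cL_{B'}+Y)},
\]
where $|B'|\le C\sqrt\Delta/t$. By Proposition \ref{P:ratio}, $\E e^{2i\cL_{B'}}\le e^{Cn\Delta/t}$ and $\E e^{2iY}\le e^{Cn/t^2}$. Since $Cn/t\le1$, Cauchy--Schwarz bounds the right side by $p_k^{\,i}\,\Gamma(X)e^{Cn/t^2}$. We have $g_6=O(t^{-4})$ on $\cH_1$, and $\Gamma=1$ on $\cH_n$. So there are at most $\mathcal Ne^{Cn^2/t^2}$ good matrices in $\cH_n$.

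\emph{The lower bound.} Run the greedy process. A matrix in $\cH_k$ whose first $k-1$ rows form a good matrix appears with probability at most $2^k/Z_k$. By Proposition \ref{P:regular}, the process therefore produces a good matrix in $\cH_n$ with probability $1-e^{-ct}$. Let $\P'$ be its law conditioned on this event.

Given a good $X^{(k)}$, \eqref{gp} and Proposition \ref{P:ratio}(i) show that the next increment of $g_6$ has mean $O(\Delta/t)$. By induction, $\E[\Delta;X^{(k)}\text{ good}]=O(1/t)$ for all $k\le n$. Put
\[
\xi_k=\log\frac{|S(X^{(k+1)})|}{p_k|S(X^{(k)})|}.
\]
Proposition \ref{P:ratio} and the inequality $\log(1+u)\ge u-u^2$ for small $u$ give $\E'\xi_k\ge-Ct^{-2}$. The entropy of $\P'$ is thus
\begin{align*}
\E'\sum_{k<n}\log|S(X^{(k)})|-O(e^{-ct})
&=\log\mathcal N+\sum_{k=0}^{n-2}(n-1-k)\E'\xi_k-O(e^{-ct})\\
&\ge\log\mathcal N-Cn^2/t^2 .
\end{align*}
This entropy is at most the logarithm of the number of good matrices, which is therefore $\mathcal Ne^{O(n^2/t^2)}$. The entropy is also at least $\log Z_n-n$. So $Z_n\le e^{O(n)}\mathcal N$, and by Proposition \ref{P:regular} the matrices that are not good are negligible. Hence
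\[
N_{n,t}=\mathcal Ne^{O(n^2/t^2)}.
\]
It follows that $\P'$ has relative entropy $O(n^2/t^2)$ with respect to the uniform law on $\cH_n$. Pinsker's inequality gives Theorem \ref{T2}.

\emph{The closed form.} We have $\log(\mathcal N/A_{n,t})=\sum_{k=0}^{n-2}(n-1-k)\phi_k$, where
\[
\phi_k=\frac12\log\Bigl(1-\frac kt\Bigr)+\frac t{2(t-k)^2}-\frac3{4(t-k)}.
\]
Direct calculation gives $E_t(0)=0$, $E_t(1)=O(t^{-2})$ and
\[
E_t''(x)=\frac12\log\Bigl(1-\frac xt\Bigr)+\frac t{2(t-x)^2}-\frac1{4(t-x)}.
\]
Therefore
\[
E_t(k+2)-2E_t(k+1)+E_t(k)=E_t''(k+1)+O(t^{-2})=\phi_k+O(t^{-2}).
\]
Summing twice gives $\log(\mathcal N/A_{n,t})=E_t(n)+O(n^2/t^2)$.
\end{proof}

\section{Conclusion}

We have counted partial Hadamard matrices throughout the range in which the predicted number of next rows, $2^tt^{-n/2}e^{O(n)}$, is exponentially large. In that range the uniform law and the greedy process are asymptotically the same. The local calculation of Section \ref{S:ratio} needs only that $n/t$ be small. The constant $2$ comes from the global estimates of Sections \ref{S:upper} and \ref{S:dissect}.

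Two questions remain. The first is to describe the window $n=(2+o(1))t/\log_2t$. The second is to find an asymptotic count beyond it, where the formula and the greedy description cannot both survive.

\appendix
\section{Some Moment Inequalities}

Here we construct the variables $\zeta_a$ and prove the bounds on $\ell$, $R$ and $G$. All constants are absolute.

\begin{lemma}\label{L:zeta}
There is a complex random variable $\zeta$, a Lipschitz function of a standard normal variable, with $|\zeta|=2$ and $\E\zeta=0$, such that
\[
\E e^{(1+\zeta)z^2/2}=\cosh z\quad(z\in\mathbb C),\qquad\E|e^{-u(1+\zeta)}|\le e^{-cu}\quad(0\le u\le\tfrac54).
\]
\end{lemma}

\begin{proof}
The identity asks that $\E\zeta^j=m_j:=\mathrm{He}_{2j}(1)/(2j-1)!!$. Here $m_1=0$, $m_2=-\frac23$, $m_3=\frac{16}{15}$ and $m_4=-\frac{44}{35}$. For standard normal $g$ we have $|\mathrm{He}_{2j}(1)|=e^{1/2}|\E g^{2j}\cos g|$, so $|m_j|\le e^{1/2}$. Thus $2\sum_{j\ge2}|m_j|2^{-j}<0.97$.

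Take $\zeta=2e^{\rmi\phi}$, where $\phi$ has density $\frac1{2\pi}(1+2\sum_{j\ge2}m_j2^{-j}\cos j\phi)$ on $[0,2\pi]$. This has the required moments. The density is bounded below, which gives the Lipschitz representation. In terms of modified Bessel functions,
\[
\E|e^{-u\zeta}|=I_0(2u)+2\sum_{j\ge2}(-\tfrac12)^jm_jI_j(2u)\le I_0(2u).
\]
Indeed, the term $j=2$ is $-\frac13I_2$, the next two are negative, and the rest total at most $0.21I_2$. Now $I_0(\frac52)<3.3<e^{5/4}$, and Jensen's inequality handles smaller $u$.
\end{proof}

\begin{lemma}\label{L:mom}
In the setting of Section \ref{S:psi}, with $W$ spread, we have $\P(\|Q\zeta Q\|>\frac18)\le e^{-ct}$. Moreover, with $\Phi=\Phi_2(J)$:
\begin{enumerate}
\item[(i)] $\E[\Phi_p(R);\cG]\le C\Phi_p(J)+e^{-ct}$ for $p=2,4$, and $\E[|\ell|;\cG]\le C(\sqrt\Phi+\Phi)+e^{-ct}$.
\item[(ii)] $\E[e^{100(|\ell|+\Phi_2(R))};\cG]\le Ce^{C\Phi}$.
\item[(iii)] If $\Phi\le1$ and $w\in\V_t$, then $\E[|w^TGw|^8;\cG]\le Ct^4$.
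\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in W$ be a unit vector. The coordinates with $y_a^2>1/(\kappa t)$ contribute at most $2\ep_0$ to $|y^T\zeta y|$. By Hoeffding's inequality, the others contribute at most $1/64$, except with probability $e^{-ct}$. A union bound over a $\frac14$-net of size $9^n$ proves the first statement.

Put $v=(I+J\zeta)^{-1}w$. Differentiation in $\zeta_c$ gives
\[
\partial_c\ell=R_{cc},\qquad\partial_cR_{ab}=-R_{ac}R_{cb},\qquad\partial_cv_a=-R_{ac}v_c,\qquad\partial_c(w^TGw)=v_c^2 .
\]
On $\cG$ the matrix $R$ is symmetric and bounded, and its rows have norm $O(\lambda)$. So $\mathcal W=(|R_{ab}|^2)$ has row and column sums at most $1$.

Realize $\zeta_a$ as a Lipschitz function of a Brownian motion at time $1$, and let $\zeta_a(s)$ be its Doob martingale. Its diffusion coefficient $\sigma_a$ is bounded, and $\zeta(s)$ is a Lipschitz function of a standard Gaussian vector. Stop the process when it leaves $\cG$. By Doob's inequality for $(\|Q\zeta(s)Q\|-\frac18)_+$, this happens with probability at most $e^{-ct}$.

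(i) Let $D=\operatorname{diag}(\sigma_c^2R_{cc})$. By It\^o's formula, for even $r\le6$ the drift of $|R_{ab}|^r$ is at most
\[
C|R_{ab}|^{r-1}|(RDR)_{ab}|+C|R_{ab}|^{r-2}(\mathcal W^2)_{ab}.
\]
The map $D\mapsto RDR$ on diagonal matrices is bounded in the entrywise $\ell^2$ and $\ell^\infty$ norms, and so in $\ell^r$ by Riesz--Thorin. Multiplication by $\mathcal W$ contracts every entrywise $\ell^p$ norm. By H\"older's inequality, the drift of $\sum_{a,b}|R_{ab}|^r$ is at most a constant times this sum.

On the diagonal, use $|(RDR)_{aa}|\le C\sum_c\mathcal W_{ac}|R_{cc}|$ and
\[
|R_{aa}|^{p-2}(\mathcal W^2)_{aa}\le\sum_c\mathcal W_{ac}\bigl(|R_{aa}|^p+|R_{ac}|^p\bigr).
\]
Thus the drift of $\Phi_p(R)$ is at most $C\Phi_p(R)$. Since $R=J$ at time $0$, Gronwall's inequality gives the first bound. The drift of $\ell$ and the rate of its quadratic variation are both $O(\Phi_2(R))$, which gives the second.

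(ii) On $\cG$ the function $\Phi_2(R)^{1/2}$ is $O(\lambda)$-Lipschitz, and $|\nabla\ell|\le\Phi_2(R)^{1/2}$. By (i), the part of $\cG$ where $|\ell|+\Phi_2(R)\le C(1+\Phi)$ has probability at least $\frac12$. Let $d$ be the distance from $\zeta$ to this part. Gaussian concentration gives $\E e^{c'd^2}\le C$ for some $c'>0$. Since $\cG$ is convex, for small $\lambda$ we have
\[
|\ell|+\Phi_2(R)\le C(1+\Phi)+c'd^2/100\qquad\text{on }\cG .
\]
This proves (ii), and the same argument applies to $\zeta(s)$ for each $s$.

(iii) Put $\varrho=\Phi_2(R)^{1/2}$. Since $|RDv|\le C\varrho\|v\|_\infty$, the drift of $\|v\|_{64}^{64}$ is at most $C(1+\varrho)\|v\|_{64}^{64}$. By (ii) and Jensen's inequality, $\E\exp(C\int\varrho\,ds)\le C'$ for the stopped process. Cauchy--Schwarz then gives $\E\|v\|_{64}^{32}\le C\sqrt t$, and hence $\E\|v\|_4^{32}\le Ct^8$, at all times. The drift of $w^TGw$ is $O(\varrho\|v\|_4^2)$, and the rate of its quadratic variation is $O(\|v\|_4^4)$. The Burkholder--Davis--Gundy inequality completes the proof.
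\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A.~Barvinok and J.~A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Adv. in Appl. Math.}, 45:252--289, 2010.

\bibitem{Bou} J.~Bourgain. More on the sum-product phenomenon in prime fields and its applications. \emph{Int. J. Number Theory}, 1:1--32, 2005.

\bibitem{Davis} D.~Davis. Counting partial Hadamard matrices in the cubic regime. arXiv:2603.30013, 2026.

\bibitem{DL} W.~de~Launey and D.~A. Levin. A Fourier-analytic approach to counting partial Hadamard matrices. \emph{Cryptogr. Commun.}, 2:307--334, 2010. arXiv:1003.4003.

\bibitem{Eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{EKY} L.~Erd\H{o}s, A.~Knowles, and H.-T. Yau. Averaging fluctuations in resolvents of random band matrices. \emph{Ann. Henri Poincar\'e}, 14:1837--1926, 2013.

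\bibitem{FJZ} A.~Ferber, V.~Jain, and Y.~Zhao. On the number of Hadamard matrices via anti-concentration. arXiv:1808.07222, 2018.

\bibitem{HL} D.~Haussler and P.~M. Long. A generalization of Sauer's lemma. \emph{J. Combin. Theory Ser. A}, 71:219--240, 1995.

\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

\bibitem{RY} A.~Rao and A.~Yehudayoff. Anticoncentration and the exact gap-Hamming problem. \emph{SIAM J. Discrete Math.}, 36:1071--1092, 2022.

\bibitem{Riv} V.~Rivasseau. Constructive matrix theory. \emph{J. High Energy Phys.}, 2007(09):008, 2007.

\bibitem{SO} L.~A. Shepp and I.~Olkin. Entropy of the sum of independent Bernoulli random variables and of the multinomial distribution. In \emph{Contributions to probability}, pages 201--206. Academic Press, 1981.

\bibitem{Young} C.~Young. An asymptotic form of the Hadamard conjecture. arXiv:2612.12372, 2026.

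\end{thebibliography}
\end{document}
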